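\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\O{\mathcal O}
\def\l{\lambda}\def\a{\alpha}\def\om{\omega}\def\e{\varepsilon}
\def\rk{\operatorname{rk}}\def\Ad{\operatorname{Ad}}
\def\Ind{\operatorname{Ind}}\def\im{\operatorname{Im}}
\def\od{\operatorname{odd}}\def\ev{\operatorname{ev}}
\title{Highest weights in the coordinate ring\\ of an arbitrary conjugacy class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\O$ be a conjugacy class, not necessarily spherical, of a simply connected simple complex algebraic group. We extend to $\O$ Costantini's criterion for a simple module to occur in $\C[\O]$, for self-dual weights off the walls, with one explicit family of exceptions in $G_2$. In types $B_n$, $C_n$, $D_{2m}$ and $G_2$ we find all the simple modules that occur, for every class.
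\end{abstract}

\section{Introduction}

In \cite{Co} Costantini determined the simple $G$-modules occurring in the ring $\C[\O]$ of regular functions on a spherical conjugacy class $\O$. Here we drop the hypothesis that $\O$ is spherical.

Throughout, $G$ is a simply connected simple complex algebraic group of rank $n$, and $B=TU$ is a Borel subgroup. A dominant weight $\l$ \emph{occurs} if the simple module $V(\l)$ embeds in $\C[\O]$. Such weights form a monoid $\l(\O)$. Let $w$ be the element of the Weyl group for which $\O\cap BwB$ is dense in $\O$. By Chan, Lu and To \cite{CLT}, $w$ is an involution $w_0w_J$ which fixes the simple roots $\a_j$, $j\in J$. Let $T_\O$ be the centralizer in $T$ of the set $\O\cap wB$. The main theorem of \cite{Co} says that, for spherical $\O$, the weight $\l$ occurs if and only if
\begin{equation}\label{crit}
w\l=-\l\quad\text{and}\quad \l(T_\O)=1 .
\end{equation}
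These weights are all \emph{self-dual}, that is $w_0\l=-\l$.

For other classes less is known. McGovern \cite{McG} expresses the multiplicities for a unipotent class as alternating sums, from which non-vanishing is not apparent. Panyushev \cite{Pa2} computes the rank of $\l(\O)$ for these classes. Wong \cite{Wo} finds the multiplicities of the fundamental modules for certain symplectic orbits. The closest result is due to Smilga \cite{Sm}, who determines $\l(\O)$ for the semisimple classes whose centralizer is the Levi subgroup attached to a real form of $G$. In type $A$ every $\C[\O]$ is induced from the trivial module of a Levi subgroup, so the Littlewood--Richardson rule applies.

Our first result concerns all types.

\begin{thmA}
Let $\O$ be any conjugacy class and $\l$ a self-dual dominant weight. If $\l$ occurs, then \eqref{crit} holds. The converse holds in each of the following cases:
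\begin{itemize}
\item[(a)] $G\neq G_2$, and $\langle\l,\a_i^\vee\rangle>0$ for all $i\notin J$;
\item[(b)] $G$ is simply laced, and the semisimple parts of the elements of $\O$ have Levi subgroups as centralizers (for instance, $\O$ is unipotent);
\item[(c)] $G=G_2$, and $\O$ is none of the following: the unipotent class $G_2(a_1)$; a semisimple class with centralizer $\tilde A_1T_1$; the class of an involution times a commuting long root element.
\end{itemize}
For the classes excluded in (c), $\l(\O)$ is generated by $2\om_1$, $3\om_1$, $\om_2$.
\end{thmA}

On the walls \eqref{crit} is no longer sufficient, and our second result says what replaces it in the classical groups. Let $G$ be $Sp(V)$ or $Spin(V)$, with $N=\dim V$, and let $g\in GL(V)$ be the image of an element of $\O$. Call $g$ \emph{reduced} if its Jordan blocks with eigenvalue $\neq\pm1$ have size $1$ and, for each of the eigenvalues $\pm1$, the set of block sizes has the form $\{1,\dots,k\}$, $k\ge0$. An explicit operation on Jordan types makes $g$ reduced without changing the $G$-module $\C[\O]$ (Proposition \ref{red}). Put $h=g+g^{-1}$. If $g^2=1$ or $h$ is scalar, then $\O$ is spherical and \cite{Co} applies.

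Only weights in the root lattice can occur. We regard such a weight as the partition $(\l_1,\dots,\l_{n-1},|\l_n|)$, of size $|\l|$, with column lengths $c_1\ge c_2\ge\cdots$. In types $C$ and $D$ the size is even. Let $\od(\l)$ be the largest multiplicity of an odd part of $\l$, and $\ev(\l)$ the largest multiplicity of a positive even part.

\begin{thmB}
Let $g$ be reduced, with $g^2\ne1$ and $h$ not scalar. Let $\l$ be a dominant weight in the root lattice.

\smallskip\noindent
{\rm(I)} Let $G=Sp(V)$, $d=\min\rk(g\pm1)$ and $r=\min_{c\in\C}\rk(h-c)$. Then $\l$ occurs if and only if
\[c_1\le d\quad\text{and}\quad\od(\l)\le r,\]
with one exception. If $(g-\e)^2(g+\e)=0$, $\e=\pm1$, then the weights $(p^{m'},q^{m})$ with $p>q$, with $p,q,m,m'$ odd and with $m+m'=\rk(g-\e)$ do not occur.

\smallskip\noindent
{\rm(II)} Let $G=Spin(V)$, $a=\dim\ker(g-1)$, $b=\dim\ker(g+1)$ and $r=N-a-b$. If $\l$ is not self-dual, assume that $h$ satisfies no quadratic equation. Then $\l$ occurs if and only if $c_1\le N-\max(a,b)$ and at least one of the following holds:
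\begin{itemize}
\item[(i)] $|\l|$ is even and $\od(\l)\le r$;
\item[(ii)] $\ev(\l)\le r$, and $c_1\ge e$ for some $e\in\{a,b\}$ with $e\equiv|\l|\pmod 2$;
\item[(iii)] $|\l|$ is odd, $\od(\l)\le r$, $c_1\ge\max(a,b)$ and $c_1+c_2\ge a+b$.
\end{itemize}
\end{thmB}

For example, take the unipotent class $(3,3,2,1^{2n-8})$ of $Sp_{2n}$, $n\ge5$. Then $\om_2$ and $\om_2+\om_4$ occur, but no odd multiple of $\om_4$ does. So the condition on $\l$ in Theorem A(a) cannot be dropped.

The two theorems give $\l(\O)$ for every class in types $B_n$, $C_n$, $D_{2m}$, $G_2$, and for every unipotent class in $E_7$, $E_8$. They fall short of a full classification in two respects. We do not treat weights on the walls in $F_4$, nor in $E_6$, $E_7$, $E_8$ outside case (b). We also do not treat non-self-dual weights in $E_6$, nor in $D_{2m+1}$ when $h$ is quadratic; there the conditions in (II) are only shown to be necessary.

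The proof in \cite{Co} rests on the dense $B$-orbit, which is not available here. We construct highest weight vectors directly instead. For Theorem A they are attached to paths in the Dynkin diagram. For Theorem B they are Pfaffians on isotropic flags, and the necessary conditions come from classical invariant theory.

Section 2 contains notation and the reduction of Jordan types. In Section 3 we prove Theorem A outside types $B$, $C$, $D$. In Section 4 we prove Theorem B and deduce the remaining cases.

\section{Preliminaries}

We number the simple roots as in Bourbaki. We write $P$, $P^+$, $Q$ for the weight lattice, the dominant weights and the root lattice, and $n_i(\l)$ for the coefficient of the fundamental weight $\om_i$ in $\l$. Root subgroups are parametrized by $x_\a(c)$, and $x_i=x_{\a_i}$. The set $J$ defines a root system $\Phi_J$, a parabolic subgroup $P_J$ and a Levi subgroup $L_J$. Centralizers are denoted by $C(\cdot)$.

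If $su$ is the Jordan decomposition of an element of $\O$, then $C(s)$ is connected and $\C[\O]=\Ind_{C(s)}^G\C[C(s).\log u]$. The next lemma is the known compatibility of such rings with birational induction; see \cite{BK,McG,Lo}, and \cite{Am} for conjugacy classes.

\begin{lemma}\label{ind}
Let $K$ be connected reductive and $R$ a parabolic subgroup with Levi factor $L$. Let $y\in\operatorname{Lie}R$ be nilpotent, with image $y'\in\operatorname{Lie}L$. If $C_K(y)\subset R$ and $\dim C_K(y)=\dim C_L(y')$, then $\C[K.y]\cong\Ind_L^K\C[L.y']$.
\end{lemma}

\begin{proof}
Let $\mathfrak n$ be the nilradical of $\operatorname{Lie}R$, and $Y$ the normalization of $\overline{L.y'}$. By the hypotheses, the proper map $K\times^R(Y\times\mathfrak n)\to\overline{K.y}$ is birational. Normalizations of nilpotent orbit closures have rational singularities \cite{Hi,Pa1}. Hence $\C[K.y]$ is the Euler characteristic of the homogeneous bundle on $K/R$ with fibre $\C[Y\times\mathfrak n]$. Since $K\times^LY$ is affine, $\Ind_L^K\C[Y]$ is the Euler characteristic of the bundle with fibre $\C[Y\times R/L]$. The two fibres are isomorphic $L$-modules with finite multiplicities, so the Euler characteristics agree.
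\end{proof}

Now let $G$ be $Sp(V)$ or $Spin(V)$. The \emph{columns of $g$ at $t$} are the non-zero numbers $k_i=\dim\ker(g-t)^i-\dim\ker(g-t)^{i-1}$. The condition at $\pm1$ in the definition of a reduced element says that these columns are distinct.

\begin{proposition}\label{red}
Delete pairs of equal columns of $g$ at $1$, and at $-1$, as long as possible. Delete also each column at $t\ne\pm1$, paired with the equal column at $t^{-1}$. For each deleted pair, of length $m$, introduce two new mutually inverse eigenvalues $\neq\pm1$, each with $m$ blocks of size $1$. The resulting element is reduced, and the $G$-module $\C[\O]$ is unchanged.
\end{proposition}

\begin{proof}
Let $V_t$ be the generalized eigenspaces of $g$. The image of $C(s)$ in $GL(V)$ is a product of groups $GL(V_t)$ and of the connected isometry groups of $V_{\pm1}$. Let $y$ be the component of $\log u$ in one factor. In $GL(V_t)$, Lemma \ref{ind} applies to the stabilizer of the flag $(\ker y^i)$, with $y'=0$.

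On $V_{\pm1}$, suppose $k_i=k_{i+1}=m$. The space $D=\ker y\cap\im y^i$ is isotropic, of dimension $m$, and stable under $C(y)$. The columns of $y$ on $D^\perp/D$ are obtained by deleting $k_i$ and $k_{i+1}$. We have $\dim C(y)=\frac12(\sum k_j^2\pm\#\{\text{odd blocks}\})$, and the deletion lowers this by $m^2$. So Lemma \ref{ind} applies to the stabilizer of $D$. At the end we reach the connected centralizer of the new semisimple part, and we conclude by transitivity of induction.
\end{proof}

\begin{lemma}\label{normal}
If $g$ is reduced, then $\overline\O$ is normal. Hence every regular function on $\O$ extends to $G$.
\end{lemma}

\begin{proof}
The variety $\overline\O$ is a bundle over $G/C(s)$ with fibre $\overline{C(s).u}$. By \cite[Theorem 16.2]{KP}, a nilpotent orbit of $O(V)$ or $Sp(V)$ has normal closure unless it has a minimal degeneration which becomes $(2k,2k)>(2k-1,2k-1,1,1)$ after common rows and columns are erased. This requires two equal columns. A block of size $1$ ensures that the orbits under $O(V_{\pm1})$ and $SO(V_{\pm1})$ coincide. Finally, $\overline\O\setminus\O$ has codimension at least $2$.
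\end{proof}

\section{The main theorem}

Put $X=\O\cap wB$, and let $L'$ be the derived group of $L=L_J$. Conjugation gives an isomorphism $R_uP_J\times X\to\O\cap BwB$, so $X$ is irreducible. We fix a representative $\dot w$ and write elements of $X$ as $x=\dot wtu$, with $t\in T$ and $u\in U$. Tangent spaces at $x$ are translated on the right to $\mathfrak g=\operatorname{Lie}G$. Thus $T_x\O=(1-\Ad x)\mathfrak g$, and its orthogonal for the Killing form is $\operatorname{Lie}C(x)$.

\begin{lemma}\label{lattice}
For $x\in X$ we have $u\in R_uP_J$, and both $\dot wt$ and $u$ centralize $L'$. Moreover $\Z\l(\O)=\{\l\in P\mid\l(T_\O)=1\}$. This lattice lies in $Q$ and is orthogonal to $\Phi_J$.
\end{lemma}

\begin{proof}
We have $T_x\O\subset T_x(BwB)=\mathfrak b+w\mathfrak b$. Taking orthogonals shows that $U\cap L$ centralizes $x$. For $1\ne z\in W_J$ we have $\dot wBzB\subset BwzB$ and $wz>w$. Therefore $X=\O\cap\dot wP_J$, and $X$ is stable under $L$. So the normal closure $L'$ of $U\cap L$ centralizes $X$. It then centralizes both components of $x$ in $\dot wL\cdot R_uP_J$. As $T\cap L'$ centralizes $\dot wt$, the component of $u$ in $U\cap L$ is trivial.

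It follows that the rational $B$-eigenfunctions on $\O$ are the rational $T$-eigenfunctions on $X$. Their weights are the characters of $T/T_\O$. Since $\O$ is quasi-affine, each of them is a quotient of two regular $B$-eigenfunctions. Finally, $T_\O$ contains $Z(G)$ and $T\cap L'$.
\end{proof}

For self-dual $\l$, condition \eqref{crit} is therefore equivalent to $\l\in\Z\l(\O)$. This proves the first assertion of Theorem A. The next lemma adapts \cite[Lemma 3.3, Proposition 3.11]{Co}.

\begin{lemma}\label{even}
We have $(1-w)P^+\subset\l(\O)$. If $w_0=-1$, then $P^+\cap(1-w)P\subset\l(\O)$.
\end{lemma}

\begin{proof}
The function $f_\mu(u_1\dot wtu_2)=\mu(t)$ on $BwB$ is a $B$-eigenvector of weight $(1-w)\mu$ for conjugation. For dominant $\mu$ it is the restriction of a matrix coefficient of $V(\mu)$.

Let $w_0=-1$, and let $\l=(1-w)\mu$ be dominant. By Lemma \ref{lattice}, as $x$ runs over $X$ the element $t$ stays in one coset of $Z(L)^\circ$. On this torus $w$ acts by inversion, so $\l$ and $2\mu$ agree on it. Hence $f_\mu^2$ is a multiple of $f_\l$ on $\O\cap BwB$. As $\O$ is normal, $f_\mu$ is regular on $\O$.
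\end{proof}

Call an index $i$ \emph{active} if the $\a_i$-coordinate of $u$ is not identically zero on $X$.

\begin{lemma}\label{inactive}
Suppose that $w\a_i=-\a_i$ and that $i$ is not active. Then $\a_i^\vee(-1)\in T_\O$. Consequently $n_i$ is even on $\Z\l(\O)$, and no $j$ with $\langle\a_j,\a_i^\vee\rangle$ odd is active.
\end{lemma}

\begin{proof}
Put $\a=\a_i$, and let $\mathfrak n$ be the sum of the other positive root spaces. Then $X\subset\dot wT\exp\mathfrak n$. So for $x\in X$ there is $c\ne0$ with
\[T_x\O=(1-\Ad x)\operatorname{Lie}U+T_xX\subset\operatorname{Lie}T+\mathfrak n+w\mathfrak n+\C(e_\a-ce_{-\a}).\]
This space is orthogonal to $e_\a+ce_{-\a}$. Hence $x$ is centralized by the torus $\exp\C(e_\a+ce_{-\a})$, which contains $\a^\vee(-1)$.
\end{proof}

Put $\nu_i=2\om_i-\a_i$. For spherical classes, the case $m=1$ of the next result is in \cite[Corollary 3.16]{Co}.

\begin{proposition}\label{path}
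Let $i_1,\dots,i_m$ be distinct, with $\langle\a_{i_{j+1}},\a_{i_j}^\vee\rangle=-1$ for $j<m$ and with $i_m$ active. Assume that $w=-1$, or that $m=1$ and $w\a_{i_1}=-\a_{i_1}$. Then the weight
\[\nu_{i_1\dots i_m}=\sum_{j}\nu_{i_j}-2\sum_{1<j<m}\om_{i_j}\]
occurs.
\end{proposition}

\begin{proof}
Put $k=i_m$, $z=s_{i_1}\cdots s_{i_m}$ and $\beta=\sum\a_{i_j}$, so that $z\om_k=\om_k-\beta$. Put $\mu=\om_{i_1}+\om_k$ if $m>1$, and $\mu=\om_k$ if $m=1$. The weight in question is $2\mu-\beta$, and $w\mu=w_0\mu=-\mu$.

Let $v$ be a highest weight vector of $V(\om_k)$ and $v^*$ the corresponding coordinate. The function $\psi(u)=v^*(u^{-1}\dot zv)$ on $U$ is homogeneous of degree $\beta$. So $\psi(x_j(c)u)$ and $\psi(ux_j(c))$ have degree at most $1$ in $c$. The first is constant for $j\ne i_1$, since $\om_k-\beta+\a_j$ is then not a weight. The second is constant for $j\ne k$. Both degrees are thus at most $n_j(\mu)$.

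The first bound means that $\psi(u)=v_\mu^*(uv')$ for some $v'\in V(\mu)$ of weight $\mu-\beta$. The second means that $e_{\a_j}^{n_j(\mu)+1}v'=0$ for all $j$. By \cite{PRV}, this is the condition for $v_\mu\otimes v'$ to be the component in $v_\mu\otimes V(\mu)$ of a highest weight vector $\sum v_l\otimes v_l'$ of $V(\mu)\otimes V(\mu)$. Using the invariant form of $V(\mu)$, we get a $B$-eigenfunction $f(x)=\sum(v_l,xv_l')$ on $G$, of weight $2\mu-\beta$.

Here $v_l$ and $v_l'$ have weights $\mu-\gamma$ and $\mu-\beta+\gamma$, with $0\le\gamma\le\beta$, and $w$ acts as $-1$ on these weights. At $x=\dot wtu$ such a term vanishes unless $2\gamma\le\beta$, that is $\gamma=0$. Thus $f(x)$ is a non-zero multiple of $\psi(u)$.

It remains to find $x\in X$ with $\psi(u)\ne0$. For $m=1$ this is the hypothesis, so let $w=-1$. Put $y_i(c)=\dot s_ix_i(c)$, and complete our sequence to a reduced word $w_0=s_{i_p}\cdots s_{i_1}$. We can write $x=t'y_{i_p}(c_p)\cdots y_{i_1}(c_1)$ with $t'\in T$. Then $u=x_{\beta_p}(\pm c_p)\cdots x_{\beta_1}(\pm c_1)$, where $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\a_{i_j}$. The factors with $j>m$ fix $\dot zv$, those with $j<m$ fix $v^*$, and $\beta_m=\beta$. Hence $\psi(u)$ is a non-zero multiple of $c_m$.

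Since $w_0$ is central, the cyclically rotated word $(i_{m-1},\dots,i_1,i_p,\dots,i_m)$ is also a reduced word for $w_0$. Factor along it an element of $X$ with non-zero $\a_k$-coordinate. The last parameter is then non-zero. Rotating the factors back is a conjugation, and it produces $x\in X$ with $c_m\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem A outside types $B$, $C$, $D$]
Let $\l$ be dominant and satisfy \eqref{crit}. Then $\l\in Q$. We may assume that $\O$ is not central.

\emph{Type $A_n$.} The weight $\l$ is a sum of weights $\om_i+\om_{n+1-i}=(1-w)\om_i$ with $i\notin J$. Lemma \ref{even} gives (a) and (b).

\emph{Types $E_7$, $E_8$, $F_4$ with $w=-1$.} Here $2P^+\subset\l(\O)$. For (a) it suffices to find $\nu\in\l(\O)$ with $\nu\equiv\l\bmod 2P$ and all $n_i(\nu)\le2$, for then $\l-\nu\in2P^+$. By Lemma \ref{inactive}, the set of active indices is empty, or everything, or $\{1,2\}$ in $F_4$. If it is empty, then $\l\in2P^+$. Otherwise write $\l\equiv\sum_{i\in I}\nu_i\bmod 2P$.

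In $E_7$ and $E_8$, the weight $\nu_i$ is the sum of the $\om_j$ with $j$ adjacent to $i$. So $\nu=\sum_I\nu_i$ will do unless $\{2,3,5\}\subset I$. In that case, if $4\in I$, replace $\nu_2+\nu_4+\nu_3$ by $\nu_{243}$. If $4\notin I$, replace $\nu_2+\nu_3+\nu_5$ by $\nu_{243}+\nu_{45}$; then replace $\nu_{243}+\nu_1$ by $\nu_{2431}$ if $1\in I$, and $\nu_{45}+\nu_6$ by $\nu_{456}$ if $6\in I$. All coefficients are now at most $2$.

In $F_4$ we have
\[\nu_1=\om_2,\quad\nu_2=\om_1+2\om_3,\quad\nu_3=\om_2+\om_4,\quad\nu_4=\om_3,\quad\nu_{1234}=\om_1+\om_3+\om_4 .\]
If only $1$ and $2$ are active, then $n_3(\l)$ and $n_4(\l)$ are even, and we take $I\subset\{1,2\}$. The sum $\sum_I\nu_i$ will do unless $\{2,4\}\subset I$. In that case take $\nu_{1234}+\sum_{i\in\{1,3\}\setminus I}\nu_i$.

For (b), note that $\O\cong G.y$, where $y=z+\log u$ and $z$ is general in the centre of $\operatorname{Lie}C(s)$. The associated cone of $G.y$ contains a nilpotent orbit $\O'$ of the same dimension, and $\C[\overline{\O'}]$ is a quotient of $\operatorname{gr}\C[\overline{G.y}]$ \cite{BK}. Since $w=-1$, we have $\dim\O\ge\dim B$. In $E_7$ and $E_8$, every nilpotent orbit of dimension at least $\dim B$ has $4A_1$ in its closure \cite[\S13.4]{Ca}. The orbit $4A_1$ has normal closure and monoid $P^+\cap Q$ (\cite[\S4, Theorem 5.1]{Co}; see also \cite{AHV}). So $\l(\O)=P^+\cap Q$.

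\emph{Types $E$ and $F$ with $w\ne-1$.} By \cite{CLT}, the possible $w$ are those which arise for spherical classes, listed in \cite[\S4]{Co}. For each of them we give a basis of $(1-w)P$. The set $J$ consists of the indices that do not appear.
\[
\begin{array}{c|l|l}
E_6&(2\om_2,2\om_4,\om_3+\om_5,\om_1+\om_6)&(\om_1+\om_6,\om_2),\ (\om_2)\\
E_7&(2\om_1,2\om_3,\om_4,\om_6)&(\om_1,\om_6,2\om_7),\ (\om_1,\om_6),\ (\om_1)\\
E_8&(2\om_8,2\om_7,\om_6,\om_1)&(\om_1,\om_8),\ (\om_8)\\
F_4& &(\om_1,2\om_4),\ (\om_1),\ (\om_4)
\end{array}
\]
Under hypothesis (b) the centralizer fixes $y\ne0$, so the highest root occurs.

Consider first the right-hand column. There $\l\in(1-w)P$. This follows from $\l\in Q$, except for $F_4$ with $J=\{2,3\}$. In that case $u$ centralizes $L'$, so it involves only the roots $e_1\pm e_2$. These lie in $(1-w)P$, whence $T_\O=T^w$ and again $\l\in(1-w)P$. Lemma \ref{even} now concludes if $w_0=-1$. In $E_6$, for $J=\{1,3,4,5,6\}$ we have $\om_2=(1-w)\om_1$. For $J=\{3,4,5\}$, the monoid $(1-w)P^+$ contains $\om_1+\om_6$, $2\om_2$ and $(1-w)\om_3=\om_1+\om_2+\om_6$. This gives (a), and (b) follows because $\om_2$ is the highest root.

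In the other three cases write the basis as $(2\om_i,2\om_j,\om',\om'')$. Its elements occur by Lemma \ref{even}. The element $w$ negates $\a_i$ and $\a_j$, the highest root is $\om_i$, and $\nu_i=\om_j$, $\nu_j=\om_i+\om'$. By Lemma \ref{inactive}, either $\l\in(1-w)P$, or both $i$ and $j$ are active. In the second case $\om_j$ and $\om_i+\om'$ occur, which gives (a). Under (b), $\om_i$ occurs as well.

\emph{Type $G_2$.} By \cite{Co} we may assume that $\O$ is not spherical. Then Lemma \ref{ind} gives $\C[\O]\cong\C[G/K]$, with $K=T$, $L_{\{1\}}$ or $L_{\{2\}}$. Indeed, if $s\ne1$, all simple factors of $C(s)$ have type $A$, and $u\neq 1$ when $C(s)$ is semisimple. If $s=1$, then $u$ is regular or of type $G_2(a_1)$, hence even, and we use its Jacobson--Morozov parabolic subgroup. The short root Levi subgroup $L_{\{1\}}$ arises exactly for the classes excluded in (c).

The groups $T$ and $L_{\{2\}}$ fix non-zero vectors in both fundamental modules, so then $\l(\O)=P^+$. Let $K=L_{\{1\}}$. It lies in the symmetric subgroup $A_1\tilde A_1$, so $2P^+\subset\l(\O)$ and $w=-1$. The highest root $\om_2$ occurs. So the index $2$ is active, and $\nu_2=3\om_1$ occurs. Finally, restriction to the open cell of $G/P_{\{1\}}$ embeds $V(\om_1+k\om_2)$ in $\C[S^3\C^2\oplus\C]\otimes\C^2$, equivariantly for $SL_2\subset K$. A general binary cubic is fixed by an element of order $3$, which fixes no non-zero vector of $\C^2$. So there is no $K$-invariant, and $\om_1+k\om_2$ does not occur.
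\end{proof}

\section{Description of $\l(\O)$ in types $B$, $C$, $D$}

We keep the hypotheses of Theorem B. Let $(\,,)$ be the form on $V$, and $H\subset GL(V)$ the image of the centralizer of our element of $\O$. For $f\in\operatorname{End}V$ put $\beta_f(v,v')=(v,fv')$. Write $\beta_g=S+A$, with $S$ symmetric and $A$ alternating. The pair $(2S,2A)$ is $(\beta_{g-g^{-1}},\beta_h)$ in the symplectic case and $(\beta_h,\beta_{g-g^{-1}})$ in the orthogonal case. In both cases $r$ is even and positive.

\subsection{Forms on isotropic subspaces}

We use two elementary facts. First, a non-degenerate bilinear form which is not alternating keeps both properties on a general non-zero subspace; it suffices to check this for hyperplanes. The second follows from Witt's theorem:
\begin{itemize}
\item[(R)] If $m$ is odd and an alternating form has rank $>m$, then its radical on a general $m$-dimensional subspace is a line. These lines are dense in the projective space.
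\end{itemize}

Let $F$ be isotropic, with $\beta_f$ non-degenerate on $F$. Then $F^\perp\cap f^{-1}F^\perp$ is a complement to $F$ in $F^\perp$. Applying $f$ to it defines an endomorphism $f_F$ of $F^\perp/F$, the Schur complement. It is an isometry if $f$ is. For isotropic $F'\supset F$, the form $\beta_f$ is non-degenerate on $F'$ if and only if $\beta_{f_F}$ is so on $F'/F$, and then $f_{F'}=(f_F)_{F'/F}$.

\begin{lemma}\label{rank}
Let $f$ be arbitrary in the symplectic case, and $f=g$ in the orthogonal case. Put $\delta=2$ if $\beta_f$ is alternating and $\delta=1$ otherwise, and put $d_f=\min_c\rk(f-c)$. Let $k$ be the largest dimension of an isotropic subspace on which $\beta_f$ is non-degenerate. For a general isotropic $F$, of dimension at most $k$ and divisible by $\delta$, we have
\begin{equation}\label{ker}
\dim\ker(f_F-c)\le\max(\dim\ker(f-c)-\dim F,\ \delta)\quad\text{for all }c .
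\end{equation}
Moreover $k=\min(d_f,n)$, except that $k=n-1$ when $n$ is odd, $d_f\ge n$, and either $\delta=2$ or $G$ has type $D_n$.
\end{lemma}

\begin{proof}
The form $\beta_f$ is non-degenerate on such $F$. By induction it suffices to prove \eqref{ker} for $\dim F=\delta$. We have $\ker(f_F-c)\cong\{y\in F^\perp\mid(f-c)y\in F\}$. Let $K=\ker(f-c)$. If $K=0$, this space has dimension at most $\delta$. Otherwise $\dim K\ge\delta$, and a general $F$ meets $\im(f-c)$ and $K^\perp$ trivially. The space is then $K\cap F^\perp$, of dimension $\dim K-\delta$.

Clearly $k\le d_f$. In type $D_n$, the corank of $\beta_g$ on a maximal isotropic $F$ is $\dim(F\cap g^{-1}F)\equiv n\bmod2$. So if $k\ge n-1$, this corank is $0$ for even $n$ and $1$ for odd $n$, for general $F$ in either family. The assertion follows in that case.

In the remaining cases suppose $k<n$, and take a general $F$ of dimension $k$. By maximality, $\beta_{f_F}$ vanishes on isotropic lines, and hence on isotropic planes. So $f_F$ stabilizes every isotropic line; when $N-2k=3$, use also that it is an isometry. Thus $f_F$ is scalar, and \eqref{ker} gives $N-2k\le\max(N-d_f-k,\delta)$. Hence $k=d_f$, or else $\delta=2$ and $k=n-1$.
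\end{proof}

\begin{lemma}\label{Dodd}
Let $G$ have type $D_n$, $n$ odd. Suppose that $a,b\le n$ and that $h$ satisfies no quadratic equation. Then for general $t$ the form $\beta_{g+tg^3}$ is non-degenerate on a general maximal isotropic subspace $F$ of either family.
\end{lemma}

\begin{proof}
On $F$ the form $\beta_g$ has a right radical $\C\kappa$ and left radical $\C g\kappa$. So the derivative of the determinant at $t=0$ is a non-zero multiple of $(g\kappa,g^3\kappa)=\frac12(\kappa,h^2\kappa)$.

As $a$ and $b$ are even and $h$ is not scalar, all eigenspaces of $g$ have dimension $<n$. The subspaces $F$ containing a given isotropic line have codimension $n-1$ in their family. Those containing a given isotropic plane have codimension $2n-3$. Hence $\kappa$ is not an eigenvector, and the lines $\C\kappa$ sweep out a variety of dimension at least $2n-3$. This variety lies in $\{q_0=q_1=0\}\subset\mathbb P^{2n-1}$, where $q_j(v)=(v,h^jv)$.

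We claim that $\rk(h-c)\ge3$ for all $c$. Otherwise $g$ is an isometry of the orthogonal space $V/\ker(h-c)$, of dimension at most $2$, and $h$ is not scalar there. Then $g$ has eigenvalues $1$ and $-1$ on it, so one of $V_{\pm1}$ has dimension $1$. This is impossible in $SO_{2n}$.

The ring $\C[V]/(q_0)$ is factorial, and by the claim $q_1$ is irreducible in it. So the ideal $(q_0,q_1)$ is prime. It does not contain $q_2$, as $h$ is not quadratic. Therefore $q_2(\kappa)\ne0$ for general $F$.
\end{proof}

\subsection{Construction of invariants}

For a basis $v_1,\dots,v_\ell$ of an isotropic subspace, put $F_i=\langle v_1,\dots,v_i\rangle$ and $p_i=v_1\wedge\dots\wedge v_i$. Under triangular changes of basis, $p_i$ has weight $\varpi_i=(1^i)$. By the Borel--Weil theorem, $\l$ occurs as soon as there is a non-zero $H$-invariant polynomial function of such bases, of weight $\l$. In type $D_n$ with $\ell=n$, the two families of subspaces account for the two signs of $\l_n$.

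Let $M=\beta_f$ with $f\in\C[g]$. For $i\le j$, contract $p_j$ with $M(v_1,\cdot),\dots,M(v_i,\cdot)$, and then with the exterior power $A^{\lfloor(j-i)/2\rfloor}$. The result $\phi_{ij}$ is $H$-equivariant, of weight $\varpi_i+\varpi_j$. It is a scalar for even $j-i$ and a vector for odd $j-i$. Suppose that $M$ is non-degenerate on $F_i$, and put $E_{ij}=\{v\in F_j\mid M(F_i,v)=0\}$. Then $\phi_{ij}\ne0$ exactly when $A$ has corank at most $1$ on $E_{ij}$. In the odd case $\phi_{ij}$ then spans the radical.

\begin{proposition}\label{forms}
Let $F$ be isotropic of dimension $\ell$. Suppose that on $F$ the form $M$ is non-degenerate and not alternating, and that $A$ has rank $\rho$. Let $c_1\le\ell$, $|\l|$ even and $\od(\l)\le\rho$. Call $\l$ \emph{critical} if $\rho<\ell$ and $\l=(p^{m'},q^m)$, with $p>q$, with $p,q,m,m'$ odd and with $m+m'=\ell$.

If $\l$ is not critical, it occurs. If $M=\beta_g$ and $\rho+\rk S|_F>\ell$, then critical weights occur too.
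\end{proposition}

\begin{proof}
We work inside $F$, and write $E^\circ=\{y\in F\mid M(E,y)=0\}$. General flags of $F$ correspond to bases $(e_l)$, taken up to scaling, with $M(e_l,e_{l'})=0$ for $l<l'$. Then $E_{ij}=\langle e_{i+1},\dots,e_j\rangle$. Two adjacent vectors of such a basis can be interchanged, keeping either one and modifying the other within their span; this is the usual mutation. Hence a subsequence can be moved to the front unchanged. It follows that, for $i'\le j'\le i\le j$, the pair $(E',E)=(E_{i'j'},E_{ij})$ is general among pairs of these dimensions with $E\subset E'^\circ$. In particular $E_{ij}$ is a general subspace, and $\phi_{ij}\ne0$ for $j-i\le\rho$.

Group the columns of $\l$ into pairs $(j,i)=(c_{2l-1},c_{2l})$. The difference $j-i$ is the multiplicity of the part $2l-1$, so it is at most $\rho$. A pair with even difference contributes the function $\phi_{ij}$. The pairs with odd difference are even in number. For two of them, with $i'<j'\le i<j$, put $m'=j'-i'$, $m=j-i$, $\psi=\phi_{i'j'}$ and $\phi=\phi_{ij}$. Note that $m,m'<\rho$. We want to use the function $A(\psi,\phi)$.

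Suppose $m+m'<\ell$. By (R), $\psi$ is not in the radical of $A|_F$. So $A(\psi,\cdot)$, which vanishes on $E'$, is non-zero on its complement $E'^\circ$. The latter is a general subspace of dimension $>m$, so $A$ has rank $>m$ on it. By (R) again, $A(\psi,\phi)\ne0$ for general $E\subset E'^\circ$.

Suppose $m+m'=\ell$. Then $\l=(p^{m'},q^m)$ with $p>q$ odd. If $\rho=\ell$, use $\phi_{0\ell}$ times a product of functions $\phi_{ii}$. So let $\l$ be critical, and assume the extra hypotheses. Now $m,m'\ge3$ and $E=E'^\circ$.

Define $\sigma\in GL(F)$ by $M(y,x)=M(x,\sigma y)$. It preserves $M$. We have $2A(x,y)=M(x,(1-\sigma)y)$ and $2S(x,y)=M(x,(1+\sigma)y)$. The operator $\sigma$ has eigenvalue $1$ and is conjugate to $\sigma^{-1}$. If it were quadratic, we would thus have $\sigma^2=1$ or $(\sigma-1)^2=0$. The first contradicts $\rho+\rk S|_F>\ell$, and the second contradicts $2\rho>\ell$. By (R), each of $\psi$ and $\phi$ is a general vector of $F$. So $\psi,\sigma\psi,\sigma^2\psi$ are independent.

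Since $\psi$ and $\phi$ span the radicals of $A$ on $E'$ and $E$, we have
\[D':=\langle\psi,(1-\sigma^{-1})\phi\rangle\subset E',\qquad D:=\langle\phi,(1-\sigma)\psi\rangle\subset E.\]
Assume that $A(\psi,\phi)=0$ identically. Together with $M(D',D)=0$, this gives $M(\phi,\sigma^l\psi)=0$ for $l=0,1,2$. So the pairs $(\C\psi,\C\phi)$ form a variety of dimension at most $2\ell-5$. For a given pair, $E'$ moves in a family of dimension at most $(m'-\dim D')(m-\dim D)$. But $E'$ is general in a Grassmannian of dimension $mm'$. There are three cases.
\begin{itemize}
\item If $D$ and $D'$ are planes, we get $mm'\le2\ell-5+(m-2)(m'-2)=mm'-1$.
\item If exactly one is a line, then one of $\C\psi$, $\C\phi$ determines the other. We get $mm'<\ell-1+(m-1)(m'-1)=mm'$.
\item If both are lines, then $(1-\sigma^{-1})(1-\sigma)\psi\in\C\psi$.
\end{itemize}
Each case is absurd.
\end{proof}

For the necessary conditions we use Weyl's decomposition \cite{GW}. For $k\ge N$,
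\[\mathcal H:=\C[V^k]/((v_i,v_j))_{i,j}\cong\bigoplus_\mu V_{[\mu]}\otimes\mathbb S_\mu .\]
Here $V_{[\mu]}$ runs over the simple modules of $Sp(V)$ or $O(V)$, and $\mathbb S_\mu$ is the Schur module of $GL_k$. We also use the following consequence of Pieri's rule.
\begin{itemize}
\item[(P)] If $\mathbb S_\mu$ occurs in $\mathbb S_\nu\otimes\C[(\C^r)^k]$, then $0\le c_i(\mu)-c_i(\nu)\le r$ for all $i$.
\end{itemize}
In particular, if all parts of $\nu$ are even, then $\od(\mu)\le r$. If they are all odd, then $\ev(\mu)\le r$.

\subsection{Type $C_n$}

\begin{proof}[Proof of Theorem B(I)]
Put $s=\rk(g-g^{-1})>0$.

\emph{Necessity.} If $\l$ occurs, then $\mathbb S_\l$ occurs in $\mathcal H^H$. By Lemma \ref{normal}, $\C[V^k]^H$ is a quotient of $\C[G\times V^k]^G$. By the first fundamental theorem, $\mathcal H^H$ is therefore generated by the functions $(v_i,g^lv_j)$. Modulo $(v_i,v_j)$, these factor through $V/\ker(g\pm1)$, so $c_1\le d$. They are also combinations of $S(v_i,v_j)$ and of functions which factor through $V/\ker(h-c)$. The algebra generated by the $S(v_i,v_j)$ contains only modules $\mathbb S_\nu$ with even parts. So (P) gives $\od(\l)\le r$.

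In the exceptional case, $\rk(g-\e)=m+m'=r_0+s$, where $r_0=\rk(h-2\e)$. The algebra $\mathcal H^H$ is generated by the values of $S$, of rank $s$, and of the alternating form $\beta_{h-2\e}$, of rank $r_0$. So if $\l$ occurs, the restriction of $\mathbb S_\l$ from $GL_{r_0+s}$ to $GL_{r_0}\times GL_s$ contains some $\mathbb S_\mu\otimes\mathbb S_\nu$, where $\mu$ has even columns and $\nu$ has even rows.

Twist by $\det^{-q}$. Then $\l$ becomes the rectangle $((p-q)^{m'})$. The new partitions $\bar\mu$, $\bar\nu$ must be complementary in it, so $\bar\nu_1+\bar\mu_{m'}=p-q$. Now $\bar\mu$ has even columns and at most $m'$ rows, so $\bar\mu_{m'}=0$. But $\bar\nu_1$ is odd and $p-q$ is even, a contradiction.

\emph{Sufficiency.} Let $F$ be a general isotropic subspace of dimension $\ell=\min(n,d)$. Apply Lemma \ref{rank} to $g$, $h$ and $g-g^{-1}$. Note that the eigenspaces of $g$ for $t\neq\pm1$, and those of $g-g^{-1}$ for $t\ne0$, are isotropic. We find that $\beta_g$ is non-degenerate on $F$, that $\rho=\min(r,2\lfloor\ell/2\rfloor)$, and that $\rk S|_F=\min(\ell,s)$. As $|\l|$ is even, $\od(\l)\le r$ implies $\od(\l)\le\rho$. By Proposition \ref{forms}, $\l$ occurs unless it is critical and $r+s\le\ell$.

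In that case choose $c$ with $\rk(h-c)=r$. Then $K=\ker(h-c)\cap\ker(g-g^{-1})$ has codimension at most $r+s\le\ell$. Hence $c=2\e$ with $\e=\pm1$, and $K=\ker(g-\e)$. Since $\ell\le d$, we get $\rk(g-\e)=\ell=r+s$. So the two kernels span $V$, and $(g-\e)^2(g+\e)=0$. This is the stated exception.
\end{proof}

\subsection{Types $B_n$ and $D_n$}

Here $b$ is even and $a\equiv N\bmod 2$.

\begin{proof}[Proof of Theorem B(II)]
\emph{Necessity.} The element $g$ is a limit of semisimple elements with the same $a$ and $b$. Indeed, by the Cayley transform on $V_{\pm1}$, this amounts to the density of the semisimple elements among skew matrices of given rank. If $\l$ occurs, Lemma \ref{normal} gives an equivariant morphism $G\to V(\l)^*$ which is non-zero on $\O$. It is then non-zero at a lift of such a semisimple element. We obtain an orthogonal decomposition $V=\C^a\oplus\C^b\oplus\C^r$, and a non-zero vector of $V_{[\l]}$ fixed by $SO_a\times SO_b\times\{\pm1\}$. We may assume that $O_a\times O_b$ acts on it by a character $\chi$. Then $(-1)^{|\l|}=\chi(-1,-1)$.

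In $\mathcal H$, the inner products of the $\C^b$-components can be expressed through the other components. So $\mathcal H^{SO_a\times O_b}$ is a quotient of $\C[(\C^a)^k]^{SO_a}\otimes\C[(\C^r)^k]$. In the first factor, the $O_a$-invariants form the $\mathbb S_\nu$ with at most $a$ parts, all even. The $\det$-semi-invariants form the $\mathbb S_\nu$ with exactly $a$ parts, all odd. The same holds with $a$ and $b$ interchanged. We now apply (P).

If $\chi=1$, we get $c_1\le\min(a,b)+r=N-\max(a,b)$, and (i) holds. If $\chi$ is the determinant of $O_e$, $e\in\{a,b\}$, we get $e\le c_1\le e+r$ and (ii). Since also $c_1\le N-c_1\le N-e$, the bound on $c_1$ follows.

If $\chi$ is the product of the two determinants, apply the first case to $V_{[\l]}\otimes\det$, whose diagram has columns $N-c_1,c_2,c_3,\dots$. We get $c_1\ge\max(a,b)$, $N-c_1-c_2\le r$, and $c_{2l-1}-c_{2l}\le r$ for $l\ge2$. Since $c_1\le N-c_1$, this gives the bound on $c_1$, and (i) or (iii).

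\emph{Sufficiency.} Put $\ell=\min(n,N-\max(a,b))$ and $M=\beta_g$. In type $D_n$ with $\ell=n$ odd we make one change. If $c_1<n$ we replace $\ell$ by $n-1$, and if $c_1=n$ we take $M$ from Lemma \ref{Dodd}. By Lemmas \ref{rank} and \ref{Dodd}, $M$ is non-degenerate and not alternating on a general isotropic $F$ of dimension $\ell$.

For $j\le n$, a non-zero alternating $j$-form does not vanish on all isotropic $j$-spaces. Hence $A$ has rank $\rho=\min(r,2\lfloor\ell/2\rfloor)$ on $F$. When $j=N/2$ we need non-vanishing on both families. If $a+b>0$, a reflection commutes with $g$ and exchanges the families, and all forms used below are eigenvectors for it. If $a=b=0$, only (i) and the powers of $A$ are needed, since no weight is critical. In this case $g$ is semisimple with at least two pairs of eigenvalues, which we may take general. In a hyperbolic basis $A=\sum x_i\,\xi_i\wedge\xi_{-i}$. The coefficients $\prod_{i\in I}x_i$ of $A^{n/2}$ are then not invariant, up to sign, under complementing $I$. So $A^{n/2}$ is not an eigenvector of the Hodge star, and it vanishes on neither family.

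Next we claim that
\begin{equation}\label{col}
\varpi_j\text{ occurs if $j\le n$ and $j\in\{e,e+2,\dots,e+r\}$, for $e\in\{a,b\}$.}
\end{equation}
For $e=a$, let $A_1$ and $A_2$ be the restrictions of $A$ to $V_1$ and $V_1^\perp$. Their ranks are $\dim V_1-a$ and $N-\dim V_1-b$. The Hodge star of $V_1$ commutes with $H$. So the products $*(A_1^i)\wedge A_2^{i'}$ give non-zero $H$-invariant forms $\eta_j$ in all the degrees listed. For $e=b$ use $V_{-1}$.

\emph{Case (i).} By Proposition \ref{forms} we may assume that $\l$ is critical. Then $\ell$ is even and $\l-\varpi_\ell$ has even parts, so it suffices that $\varpi_\ell$ occurs. If $\ell=N-\max(a,b)$, apply \eqref{col} with $e=\min(a,b)$. Otherwise $b<N-\ell\le\ell+2$, so $b\le\ell\le N-a$, and we apply it with $e=b$.

For the other cases we use the following \emph{pairing step}. Let $\theta$ be a non-zero $H$-equivariant polynomial map of weight $\nu$, with values in $F_c$, which depends only on the $p_l$ with $l\ge c$. Let $i<j\le c$, with $j-i$ odd and less than $\min(r,c)$. As the flag inside $F_c$ varies, the lines $\C\phi_{ij}$ are dense in $\mathbb P(F_c)$, by (R). So $M(\theta,\phi_{ij})\ne0$, and $\nu+\varpi_i+\varpi_j$ occurs.

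\emph{Case (ii).} The partition $\l'=\l-\varpi_{c_1}$ has $\od(\l')\le r$. If $c_1\equiv e$, then $\l'$ satisfies (i), and we conclude by \eqref{col}. Otherwise some pair $(j,i)=(c_{2l},c_{2l+1})$ has odd difference, and $\l'-\varpi_i-\varpi_j$ satisfies (i). So we need only $\varpi_{c_1}+\varpi_i+\varpi_j$. If $j-i=c_1$, this weight is $2\varpi_{c_1}$, which satisfies (i). If $j-i<c_1$, apply the pairing step to the contraction $\theta$ of $p_{c_1}$ with $\eta_{c_1-1}$.

\emph{Case (iii).} Here $N$ is odd and $\ell=n$. We first show that $\varpi_c+\varpi_{c'}$ occurs when $c'<c\le n$, $c+c'$ is odd, $c\ge\max(a,b)$ and $c+c'\ge a+b$. Contract $*p_c$, which represents $F_c^\perp$, with $M(v_1,\cdot),\dots,M(v_{c'},\cdot)$, and then with $A^{(N-c-c')/2}$. This gives an $H$-invariant function $\Psi(p_c,p_{c'})$, linear in each argument.

Fix a general $F_{c'}$, and let $g'=g_{F_{c'}}$. Let $a'$ and $b'$ be the dimensions of $\ker(g'\mp1)$. The alternating part $A'$ of $\beta_{g'}$ has rank $N-2c'-a'-b'$. Up to a non-zero factor, $\Psi$ is the Pfaffian of $A'$ on $(F_c/F_{c'})^\perp$. This is the value on $F_c/F_{c'}$ of the Hodge star of $A'^{(N-c-c')/2}$. So $\Psi\ne0$ provided $a'+b'\le c-c'$. By \eqref{ker},
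\[a'+b'\le\max(a-c',1)+\max(b-c',1)\le c-c'+1 .\]
Since $a'+b'$ and $c-c'$ are both odd, the required bound follows.

If $c_1+c_2$ is odd, we are done, because $\l-\varpi_{c_1}-\varpi_{c_2}$ satisfies (i). Otherwise $c_1+c_2-1\ge a+b$, and some pair $(j,i)=(c_{2l-1},c_{2l})$ with $l\ge2$ has odd difference. As before, we need only $\varpi_{c_1}+\varpi_{c_2}+\varpi_i+\varpi_j$. If $j-i=c_2$, then $c_1$ is odd and this weight is $\varpi_{c_1}+2\varpi_{c_2}$; it occurs by \eqref{col} and (i). If $j-i<c_2$, apply the pairing step to the contraction $\theta$ of $p_{c_2}$ with the $(c_2-1)$-form $\Psi(p_{c_1},\cdot)$.
\end{proof}

\subsection{End of the proof of Theorem A}

Let $G$ have type $B$, $C$ or $D$, and let $\l\in\Z\l(\O)$ be dominant and self-dual. By \cite{Co} and Proposition \ref{red} we may assume the hypotheses of Theorem B. Put $\ell=\min(n,\rk(g-1),\rk(g+1))$. All weights that occur have at most $\ell$ non-zero coordinates, so $c_1\le\ell$.

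For (a), note that $2\varpi_i$ occurs for $i<\ell$, and also for $i=\ell$ in type $B$. These weights are orthogonal to $\Phi_J$ by Lemma \ref{lattice}. Hence the non-zero parts of $\l$ are distinct, and $c_1=\ell$ in type $B$. In particular $\od(\l)$ and $\ev(\l)$ are at most $1$. The exception in (I) would force $m=m'=1$, whereas $m+m'=r_0+s\ge3$. So $\l$ occurs if $|\l|$ is even. If $|\l|$ is odd, then some weight of odd size occurs, so $a\le\ell=c_1$ and (ii) holds.

For (b), in type $D$, we may change the semisimple part, keeping its centralizer, so that $-1$ is not an eigenvalue. Then $b=0$ and $\od(\l)\le c_1\le N-a=r$, so (i) holds. \qed

\end{document}
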